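\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\tp}{\mathsf T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\pf}{pf}
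\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Def}{Def}
\title{Almost Gorenstein rings of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a four-dimensional regular local ring in which $2$ is a unit.
We give explicit equations for all one-dimensional almost Gorenstein
quotients of $S$. Those of type $s+1$ are defined by the submaximal
Pfaffians of an alternating matrix to which $s$ Koszul blocks have been
added, after a denominator is cleared. Replacing the variables by
commuting self-adjoint matrices describes every generically Gorenstein
Cohen--Macaulay quotient of a power series ring of codimension three and
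positive dimension. In the almost Gorenstein case of dimension one, we
determine the possible Betti numbers, show that every type occurs, and
prove the sharp multiplicity bound $e\ge s(s^2+2)/3$.
As an application, in characteristic zero the versal base of any reduced
curve singularity in four-space is, up to smooth factors, a germ of the
scheme of four commuting symmetric matrices. For an almost Gorenstein
curve this germ depends only on the type, and the curve is smoothable.
\end{abstract}
\maketitle

\section{Introduction}

A Gorenstein ideal of height three in a regular local ring is generated
by the submaximal Pfaffians of an alternating matrix \cite{BE77}.
Almost Gorenstein rings are meant to be the rings closest to Gorenstein
rings, so one hopes for a comparable description of their equations.
They were defined in dimension one by Barucci and Fr\"oberg \cite{BF97}
and by Goto, Matsuoka, and Phuong \cite{GMP13}. We use the definition of
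Goto, Takahashi, and Taniguchi \cite{GTT15}. A Cohen--Macaulay local ring
$(R,\m)$ with canonical module $K$ is \emph{almost Gorenstein} if there
is an exact sequence
\begin{equation}\label{eq:C}
 0\longrightarrow R\xrightarrow{\ \iota\ }K\longrightarrow C\longrightarrow0
\end{equation}
in which the number of generators of $C$ equals its multiplicity.
In dimension one this means $\m C=0$, and it agrees with the earlier
definitions when the residue field is infinite.

Hoang and Matsuoka \cite{HM26} recently showed that a one-dimensional
ring of embedding dimension $v$, with a canonical fractional ideal
$R\subseteq K\subseteq\overline R$, is almost Gorenstein exactly when the
trace of $K^v$ contains $\m$. They described the rings that miss this
condition by one step, and these all have type two. We study the rings
that satisfy it, beginning with $v=4$, the first case beyond the
Hilbert--Burch theorem.

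For $v=4$, the known answers concern mainly numerical semigroup rings.
Moscariello \cite{Mos16} proved that their type is at most three, and
their equations were found by Eto \cite{Eto17}; see also Herzog and
Watanabe \cite{HW19}. Almost complete intersection semigroup rings of
any embedding dimension are treated in \cite{EMMNSW}.
For general rings, \cite[Section~7]{GTT15} gives a criterion in terms of
the last matrix of a free resolution, but does not parametrize the
resolutions. Structure theorems for other classes of perfect ideals of
height three are given in \cite{Br87,GNW24}.

The following notation is in force unless we say otherwise.

\begin{notation}\label{not:base}
Let $(S,\n)$ be a regular local ring whose residue field $k$ has
characteristic different from two. Let $I$ be an ideal of height three,
and put $R=S/I$ and $\m=\n/I$. If $R$ is Cohen--Macaulay, put
$K=\Ext^3_S(R,S)$. We write $\mu(-)$ for the number of generators and
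$e(-)$ for the multiplicity. For an alternating matrix $A$ of odd size,
$\pf(A)$ is the column of its signed submaximal Pfaffians, so that
$A\pf(A)=0$ and $\adj(A)=\pf(A)\pf(A)^\tp$. Finally, put
\[
 \kappa(a,b,c)=\begin{pmatrix}0&c&-b\\-c&0&a\\b&-a&0\end{pmatrix},
\]
where $a,b,c$ are scalars or square matrices of the same size.
\end{notation}

Our main theorem describes the almost Gorenstein rings of dimension one
and embedding dimension at most four.

\begin{theorem}\label{thm:main}
Suppose that $\dim S=4$, that $\n=(x,y,z,w)$, and that $R$ is not a
discrete valuation ring. Put $\kappa=\kappa(x,y,z)$. For an integer
$s\ge0$, the following two conditions are equivalent.
\begin{enumerate}
\item $R$ is an almost Gorenstein ring of type $s+1$.
\item There are units $u_1,\ldots,u_s$ of $S$ and an alternating matrix
$\Theta$ over $S$, of odd size $N\ge3s$, such that $I$ is generated by
the entries of
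\[
 w^s\pf\bigl(\Theta+w^{-1}\diag(u_1\kappa,\ldots,u_s\kappa,0)\bigr).
\]
\end{enumerate}
Such a ring also has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I\subseteq\n^s$, and the Betti numbers of $R$ over $S$ are
$(1,\mu,\mu+s,s+1)$ with $\mu\ge3s$.
\item If $S$ contains a field, then $e(R)\ge s(s^2+2)/3$.
\end{enumerate}
\end{theorem}

The entries of $\Theta$ need satisfy no equations: every choice for which
the resulting ideal has height three is allowed. For $s=0$ this is the
Buchsbaum--Eisenbud theorem. Corollary~\ref{cor:exist} shows that for
$s\ge2$ all the Betti numbers in (a) occur and the bound in (b) is
attained, even by complete domains. Thus Moscariello's bound has no
analogue for general rings.

The theorem has a version for all positive dimensions, which is not
restricted to almost Gorenstein rings.

\begin{theorem}\label{thm:general}
Suppose that $S$ is a power series ring in $n\ge4$ variables over an
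infinite field $k$. The following two conditions are equivalent.
\begin{enumerate}
\item $R$ is Cohen--Macaulay and generically Gorenstein.
\item One can write $S=S_0[[x,y,z,w]]$ with $S_0=k[[t_1,\ldots,t_{n-4}]]$,
and find $s\times s$ matrices $U,M_1,\ldots,M_4$ over $S_0$ and an
alternating matrix $\Theta$ over $S$ of odd size $N\ge3s$, as follows.
The matrix $U$ is invertible, $U$ and all $UM_i$ are symmetric, and the
$M_i$ commute and are nilpotent modulo $(t)$. With
$(X,Y,Z,W)=(x-M_1,y-M_2,z-M_3,w-M_4)$, the ideal $I$ is generated by the
entries of
\begin{equation}\label{eq:p}
 p=\det W\cdot\pf(\Theta+\Xi),\qquad
 \Xi=\diag\bigl(\kappa(UXW^{-1},UYW^{-1},UZW^{-1}),0\bigr).
\end{equation}
\end{enumerate}
Moreover, $R$ is almost Gorenstein if and only if these data can be
chosen with all $M_i\equiv0$ modulo $(t)$.
\end{theorem}

Here the only nonlinear conditions are the commutation relations, and
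they turn out to account for all obstructions to deforming a curve.
Reduced curve singularities in three-space, and Gorenstein ones in
four-space, are unobstructed and smoothable \cite{Sch77,Wal79}. Both
properties can fail for other curves in four-space; see \cite{Ste25}.
Let $\cC_s$ be the scheme of quadruples of commuting symmetric
$s\times s$ matrices.

\begin{theorem}\label{thm:def}
Suppose that $S=k[[x,y,z,w]]$, with $k$ algebraically closed of
characteristic zero, and that $R$ is reduced. Choose an exact sequence
\eqref{eq:C} and put $s=\dim_kC$.
\begin{enumerate}
\item In a suitable basis of $C$, the variables act by a quadruple
$M\in\cC_s$ such that the base of the semiuniversal deformation of $R$
and the formal germ $(\cC_s,M)$ are isomorphic up to smooth factors.
Every quadruple of nilpotent matrices in $\cC_s$ arises in this way.
\item If $R$ is almost Gorenstein of type $r$, then this base is
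$(\cC_{r-1},0)$ up to smooth factors, and $R$ is smoothable.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Walter \cite{Wal96} and of Eisenbud,
Popescu, and Walter \cite{EPW01}. The latter authors realize subcanonical
subschemes of codimension three, including sets of points in
$\mathbb P^3$, as degeneracy loci of two Lagrangian subbundles. We borrow
from them the use of Lagrangians and of a skew-symmetric morphism from a
resolution to its dual. Their theory applies to $R$ away from the support
of $C$. The additional step here is to identify one of the Lagrangians,
across that support, with a syzygy module in the Koszul resolution of $C$.
This gives the explicit equations and the control of deformations.

Section~2 constructs and compares two self-dual resolutions of $C$.
Section~3 proves Theorems~\ref{thm:main} and~\ref{thm:general}.
Section~4 proves Theorem~\ref{thm:def} and the existence statements, and
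ends with examples and a question that we leave open.

\section{Symmetric resolutions}

Except in Lemma~\ref{lem:cone}, the ring $S$ in this section may be any
Noetherian local ring in which $2$ is a unit. An \emph{orthogonal module}
is a finite free module $E$ with a unimodular symmetric bilinear form,
by which we identify $E$ with $E^*$. A \emph{Lagrangian} is a direct
summand $L$ with $L=L^\perp$. For a finite free module $F$, let
$H(F)=F\oplus F^*$ with the form
$\langle(a,b),(a',b')\rangle=b(a')+b'(a)$.

\begin{lemma}\label{lem:lag}
Let $L,L'$ be Lagrangians in an orthogonal module $E$ of rank $2N$.
\begin{enumerate}
\item There is an isometry $E\cong H(L)$ which is the identity on $L$.
The Lagrangian complements of one summand of $H(L)$ are the graphs of
alternating maps defined on the other.
\item The parity of the dimension of the intersection of the fibers of
$L$ and $L'$ is constant on $\Spec S$. If it is the parity of $N$, then
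$L$ and $L'$ have a common Lagrangian complement.
\item If $E=H(S^N)$, then $L$ becomes the graph of an alternating matrix
after the coordinates $a_i$ and $b_i$ are interchanged for some indices $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), see \cite[Sections~1 and~2]{EPW01}. For (3), we may work
over the residue field. Choose a set $\Sigma$ of indices such that the
$a_i$ with $i\notin\Sigma$ are coordinates on the projection of $L$ to the
first summand. Suppose $(a,b)\in L$ has $a_i=0$ for $i\notin\Sigma$ and
$b_i=0$ for $i\in\Sigma$. Then $a=0$, so $b$ annihilates that projection,
and hence $b=0$. Thus we may interchange the indices in $\Sigma$.
\end{proof}

A \emph{symmetric resolution} of a module $C$ is a free resolution
\[
 \bG:\quad 0\longrightarrow G_4\xrightarrow{\ D\ }G_3\xrightarrow{\ B\ }E
 \xrightarrow{\ B^*\ }G_3^*\xrightarrow{\ D^*\ }G_4^*
\]
in which $E$ is an orthogonal module. We identify $\bG$ with its dual and
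put $V=\im B$. Exactness gives $V=V^\perp$. At primes outside $\Supp C$
the complex is split exact, so $V$ is a Lagrangian there.

The first of our two resolutions comes from $R$. Let $(\bF,d)$ be a free
resolution of $R$ of length three with $F_0=S$. Its dual $\bF^*$ resolves
$K$. A morphism $\alpha\colon\bF\to\bF^*$ has components
$\alpha_i\colon F_i\to F_{3-i}^*$, and its transpose $\alpha^*$ has
components $(\alpha_{3-i})^*$.

\begin{lemma}\label{lem:cone}
Under Notation~\ref{not:base}, let $R$ be Cohen--Macaulay with an exact
sequence \eqref{eq:C}. Then $R$ is generically Gorenstein, $\Supp C$ has
codimension at least four in $\Spec S$, and $\iota$ lifts to a morphism
$\alpha\colon\bF\to\bF^*$ with $\alpha^*=-\alpha$. The formulas
\begin{equation}\label{eq:cone}
 G_4=F_3,\quad G_3=F_2\oplus F_0^*,\quad E=H(F_1),\quad
 D=\begin{pmatrix}d_3\\-\alpha_3\end{pmatrix},\quad
 B=\begin{pmatrix}d_2&0\\\alpha_2&d_1^*\end{pmatrix}
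\end{equation}
define a symmetric resolution of $C$, and $E/(V+F_1^*)\cong I$.
\end{lemma}
\begin{proof}
At a minimal prime $\p$ of $I$, the modules $R_\p$ and $K_\p$ have the
same length, so $\iota_\p$ is bijective. This proves the first two claims.
By \cite{BE77}, $R_\p$ has a resolution with maps $\pf(A)^\tp,A,\pf(A)$.
For this resolution, $\beta=(1,1,-1,-1)$ is an isomorphism onto the dual
with $\beta^*=-\beta$, and every morphism to the dual is homotopic to a
scalar multiple of $\beta$. Hence, for any lifting $\alpha$ of $\iota$,
the transpose $\alpha^*$ induces $-\iota$ at each $\p$. It induces
$-\iota$ globally, because $K$ has no embedded primes. Replace $\alpha$
by $(\alpha-\alpha^*)/2$.

The equations $BD=0$ and $B^*B=0$ read
\begin{equation}\label{eq:relations}
 d_2d_3=0,\qquad \alpha_2d_3=d_1^*\alpha_3,\qquad
 d_1d_2=0,\qquad d_2^*\alpha_2+\alpha_2^*d_2=0.
\end{equation}
Given $\alpha_1=-\alpha_2^*$ and $\alpha_0=-\alpha_3^*$, they say exactly
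that $\bF$ is a complex and $\alpha$ is a morphism. Up to signs, $\bG$ is
the mapping cone of $\alpha$, so it resolves $C$. Finally,
$E/(V+F_1^*)=\coker d_2\cong I$.
\end{proof}

The second resolution depends only on $C$. Let $X,Y,Z,W$ be commuting
$s\times s$ matrices, and let $\bK$ be their Koszul complex on $S^s$.
The usual self-duality of the Koszul complex on four elements is
symmetric. Tensoring it with a matrix $U$ such that
\begin{equation}\label{eq:U}
 UX=X^\tp U,\quad UY=Y^\tp U,\quad UZ=Z^\tp U,\quad UW=W^\tp U
\end{equation}
gives a morphism $\gamma_U\colon\bK\to\bK^*$ with
$\gamma_U^*=\gamma_{U^\tp}$. If $\bK$ is acyclic and $U$ is symmetric and
invertible, then $\gamma_U$ makes $\bK$ a symmetric resolution.
In coordinates, $E=H(S^N)$ with $N=3s$, and $B=\binom PQ$, where
\begin{equation}\label{eq:PQ}
 D=\begin{pmatrix}X\\Y\\Z\\-W\\0\end{pmatrix},\quad
 P=\begin{pmatrix}W&0&0&X&0\\0&W&0&Y&0\\0&0&W&Z&0\\0&0&0&0&1\end{pmatrix},\quad
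 Q=\begin{pmatrix}0&UZ&-UY&0&0\\-UZ&0&UX&0&0\\UY&-UX&0&0&0\\0&0&0&0&0\end{pmatrix}.
\end{equation}
The last blocks have size $N-3s$, so they are empty here. We use
\eqref{eq:PQ} for all $N\ge3s$; this adds a split exact summand to the
resolution.

\begin{lemma}\label{lem:form}
Let $\bG'$ be a symmetric resolution of $C$. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ is regular of dimension four, $\n=(x,y,z,w)$, and $C=k^s$.
Let $X,Y,Z,W$ be the scalar matrices $x,y,z,w$.
\item $S=S_0[[x,y,z,w]]$ with $S_0$ complete, and $C=S_0^s$ as an
$S_0$-module. Let $X=x-M_1,\ldots,W=w-M_4$, where the $M_i$ give the
action of the variables.
\end{enumerate}
Then $\bK$ resolves $C$. If $f\colon\bK\to\bG'$ lifts the identity of $C$,
then $f^*f$ is homotopic to $\gamma_U$ for an invertible symmetric matrix
$U$ satisfying \eqref{eq:U}. In case \textup{(i)}, $U$ is determined modulo
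$\n$ and any symmetric lifting may be used. In case \textup{(ii)}, there
is a unique such $U$ over $S_0$.
\end{lemma}
\begin{proof}
These are the standard Koszul resolutions of $C$. The homotopy class of
$f^*f$ is determined by the isomorphism $H_0(\bK)\to H_0(\bK^*)$ that it
induces. In (i), this is an invertible matrix over $k$. In (ii),
$H_0(\bK^*)$ is $S_0^s$ with the variables acting by the $M_i^\tp$, so it
is an invertible matrix over $S_0$ satisfying \eqref{eq:U}. Since $f^*f$
equals its transpose and $\gamma_U^*=\gamma_{U^\tp}$, this matrix is
symmetric.
\end{proof}

A change of basis of $C$ changes $U$ by congruence. In (i), we may
therefore take $U$ diagonal. In (ii), we call the basis \emph{orthonormal}
if $U=1$. The next lemma turns the homotopy into an isometry.

\begin{lemma}\label{lem:compare}
Let $f\colon\bG\to\bG'$ be a quasi-isomorphism of symmetric resolutions
such that $f^*f$ is homotopic to the identity. Then, for some $\rho\ge0$,
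there is an isometry $E'\perp H(G_3)\cong E\perp H(S^\rho)$ carrying
$V'\oplus G_3$ onto $V\oplus S^\rho$.
\end{lemma}
\begin{proof}
Averaging a homotopy with its transpose gives $h\colon E\to G_3$ with
$f_2^*f_2-1=Bh+h^*B^*$. Put $\widetilde E=E'\perp H(G_3)$ and
$\widetilde V=V'\oplus G_3$. The last equation says that
\[
 E\longrightarrow\widetilde E,\qquad a\longmapsto(f_2a,\,ha,\,-B^*a)
\]
preserves the forms. This map carries $V$ into $\widetilde V$. Use it to
write $\widetilde E=E\perp E''$. Since $\widetilde V$ is isotropic, the
projection of $\widetilde V$ to $E$ lies in $V^\perp=V$. Thus
$\widetilde V=V\oplus V''$, where $V''=\widetilde V\cap E''$, and
\[
 E/V\oplus E''/V''\cong E'/V'\oplus G_3^*.
\]
Both $E/V$ and $E'/V'$ are second syzygies of $C$. Comparing the
dimensions of $\Tor_1(-,k)$ shows that $E''/V''$ is free. As
$\widetilde V=\widetilde V^\perp$, the summand $V''$ is a Lagrangian of
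$E''$. Now apply Lemma~\ref{lem:lag}(1).
\end{proof}

\section{Proof of the structure theorems}

We return to a regular local ring $S$. We first analyze the ideals
defined by \eqref{eq:p}, and then show that $I$ is one of them.

By a \emph{system} we mean commuting $s\times s$ matrices $X,Y,Z,W$ and an
invertible symmetric matrix $U$ satisfying \eqref{eq:U}, such that
$\det W\ne0$ and the support of $C=S^s/(X,Y,Z,W)S^s$ has codimension at
least four. The Koszul complex is exact outside this support, so it is
acyclic by the acyclicity lemma \cite{PS73}. Thus \eqref{eq:PQ} is a
symmetric resolution of $C$. For an alternating matrix $\Theta$ of size
$N\ge3s$, put
\[
 \psi=Q+\Theta P.
\]
Over the fraction field, the matrix $\Xi$ of \eqref{eq:p} is alternating,
$P$ is surjective, and $Q=\Xi P$. Hence $\psi=(\Theta+\Xi)P$.

\begin{proposition}\label{prop:construct}
Fix a system and an alternating matrix $\Theta$ of odd size $N\ge3s$.
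Define $p$ by \eqref{eq:p}.
\begin{enumerate}
\item For every prime $\p\notin\Supp C$, there is an alternating
$N\times N$ matrix $A$ over $S_\p$ such that $\im A=\im\psi_\p$ and
$\pf(A)$ is a unit multiple of $p$. The entries of $p$ lie in $S$; let $J$
be the ideal they generate.
\item If $J$ has height at least three, then $S/J$ has a free resolution
\begin{equation}\label{eq:res}
 0\longrightarrow S^{s+1}\xrightarrow{(D\ q)}S^{N+s}\xrightarrow{\ \psi\ }S^N
 \xrightarrow{\ p^\tp\ }S
\end{equation}
with $Pq=p$, and there is an exact sequence
$0\to S/J\to\Ext^3_S(S/J,S)\to C\to0$.
In particular, $J\ne S$ if $C\ne0$.
\item If $\coker\psi$ is isomorphic to an ideal $J'$ of height at least
two, then $J=J'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $A_0=\Theta+\Xi$. Over $S_\p$, the image of $\binom P\psi$ is a
Lagrangian, being the image of $V$ under the isometry
$(a,b)\mapsto(a,b+\Theta a)$. Over the fraction field it is the graph of
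$A_0$, whose kernel has the parity of $N$. By Lemma~\ref{lem:lag}, it has
a common complement with $S_\p^N\oplus0$, of the form $\{(-\Gamma b,b)\}$
with $\Gamma$ alternating. Choose a matrix $T$ such that $(D\ T)$ is
invertible over $S_\p$. Then $(P+\Gamma\psi)T$ is invertible, and after
changing $T$ we may assume
\begin{equation}\label{eq:T}
 (P+\Gamma\psi)T=(1+\Gamma A_0)PT=1.
\end{equation}
Put $A=\psi T$. Then $\im A=\im\psi_\p$. The matrix $(PT)^\tp A$ is
alternating by isotropy, and hence so is
$A=(PT+\Gamma A)^\tp A=(PT)^\tp A-A^\tp\Gamma A$. From $A=A_0PT$ and
\eqref{eq:T} we obtain
\[
 \adj(A)=\det(PT)\,(1+\Gamma A_0)\adj(A_0)=\det(PT)\adj(A_0).
\]
Since $PD=0$, the ratio $\det(PT)/\det(D\ T)$ is the same for all $T$
over the fraction field with nonzero denominator. Taking for $T$ the
inclusion of all blocks except the fourth gives the value
$\pm(\det W)^3/\det W$. Therefore $\pf(A)\pf(A)^\tp$ is a unit multiple of
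$pp^\tp$. Either both columns vanish, or $\pf(A)=cp$ with $c^2$ a unit.
In the second case $c$ is a unit, since $S_\p$ is normal. This applies to
all primes of height one, so $p\in S^N$.

(2) We have $B^*(p,-\Theta p)=\psi^\tp p=0$. By exactness,
$(p,-\Theta p)=Bq$ for some $q$. Then $Pq=p$ and $\psi q=0$, so
\eqref{eq:res} is a complex. Let $\p$ have height at most two.
By \eqref{eq:T}, $q\equiv Tp$ modulo $\im D$. Thus the localization of
\eqref{eq:res} is the sum of an identity map and the complex with maps
$p^\tp,A,p$. The latter is split exact, because $\pf(A)$ has a unit entry.
The acyclicity lemma shows that \eqref{eq:res} is a resolution.

In particular, $S/J$ is zero or Cohen--Macaulay of codimension three.
Consider the class of the last basis vector in
$\Ext^3_S(S/J,S)=\coker\,(D\ q)^*$. It defines a map from $S/J$ with
cokernel $\coker D^*\cong C$. At each minimal prime of $J$, this map is
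a surjection between modules of equal length. It is therefore injective,
since $S/J$ has no embedded primes.

(3) At a prime of height at most one, $\coker A$ is free of rank one, so
$\pf(A)$ has a unit entry. Hence $J$ has height at least two. The
surjection $J'\cong\coker\psi\to J$ induced by $p^\tp$ is an isomorphism,
as both modules are torsion-free of rank one. Isomorphic ideals of height
at least two in a normal domain are equal.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $R$ be Cohen--Macaulay with an exact sequence \eqref{eq:C}, where $C$
satisfies \textup{(i)} or \textup{(ii)} of Lemma~\ref{lem:form}. For the
system obtained by applying that lemma to \eqref{eq:cone}, there is an
alternating matrix $\Theta$ of odd size such that $I$ is generated by the
entries of \eqref{eq:p}.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:compare}, with $\bG$ the Koszul resolution and $\bG'$
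the resolution \eqref{eq:cone}. The Lagrangian $F_1^*\oplus G_3^*$ of
$E'\perp H(G_3)$ corresponds to a Lagrangian $L\subseteq H(S^N)$, where
$N=3s+\rho$. By Lemma~\ref{lem:cone},
\[
 H(S^N)\big/\bigl(L+\im\tbinom PQ\bigr)\cong I.
\]
After interchanging some coordinates, $L=\{(a,-\Theta'a)\}$ with $\Theta'$
alternating. Hence $I\cong\coker(Q'+\Theta'P')$, where $(P',Q')$ is
obtained by interchanging some rows of $P$ with the same rows of $Q$.

We remove these interchanges one at a time, increasing $N$. Suppose that
two pairs $(P,Q)$ and $(P',Q')$ differ by the interchange of the $i$th
rows. Add an index $\infty$, and define an alternating matrix $\Theta$ by
\[
 \Theta_{jl}=\Theta'_{jl},\qquad \Theta_{ij}=0,\qquad
 \Theta_{j\infty}=\Theta'_{ji},\qquad \Theta_{i\infty}=-1
 \qquad(j,l\ne i,\infty).
\]
On a vector $(g,c)$, the $i$th row of $(Q\oplus0)+\Theta(P\oplus1)$ has the
value $Q_ig-c$. Use its unit entry to eliminate $c$. The row with index
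$j$ then becomes the $j$th row of $Q'+\Theta'P'$, and the row with index
$\infty$ becomes its $i$th row. Thus the cokernel is unchanged.

Consequently $I\cong\coker\psi$ for some $N$ and $\Theta$. The alternating
matrix $\Theta+\Xi$ has corank one, so $N$ is odd.
Proposition~\ref{prop:construct}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implication (2) $\Rightarrow$ (1) follows from
Proposition~\ref{prop:construct}(2) and Lemma~\ref{lem:cone}. Assume (1).
An element of $K$ which generates it at all minimal primes of $R$ gives a
sequence \eqref{eq:C}. By Lemma~\ref{lem:cone}, $C$ is zero or
Cohen--Macaulay of dimension $n-4$. For general linear forms
$t_1,\ldots,t_{n-4}$, it is finite and free over $S_0=k[[t]]$.
Proposition~\ref{prop:converse} gives (2).

For such $t$, we have $e(C)=\dim_kC/(t)C$. Hence $\mu(C)=e(C)$ implies
$\n C=(t)C$, which says that all $M_i$ vanish modulo $(t)$. Conversely,
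if the data in (2) have this property, then $\n C=(t)C$ and
$\mu(C)=s=e(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a sequence \eqref{eq:C} with $\m C=0$. If $\iota(1)\in\m K$, then
$\m K=\iota(R)\cong R$. The ideal $\m$ is then invertible, so $R$ is a
discrete valuation ring, which we have excluded. Hence the type of $R$ is
$\dim_kC+1$. The equivalence of (1) and (2) now follows from
Propositions~\ref{prop:construct} and~\ref{prop:converse}, with
$U=\diag(u_1,\ldots,u_s)$.

(a) The first $4s$ columns of $\psi$ vanish modulo $\n$, and only $N-3s$
columns remain. Thus $\mu(I)\ge3s$. The second Betti number is determined
by the other three. Regard $\Theta$ and the $s$ copies of $\kappa$ as
two-forms $\vartheta,\kappa_1,\ldots,\kappa_s$. Each $\kappa_j$ involves
only three coordinates, so $\kappa_j\wedge\kappa_j=0$. Up to sign, the
entries of $p$ are therefore the coefficients of the part of degree
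$N-1$ in
\[
 \exp(\vartheta)\wedge(w+u_1\kappa_1)\wedge\cdots\wedge(w+u_s\kappa_s),
\]
where $\exp$ denotes the sum of the divided powers. They belong to $\n^s$.

(b) We may assume $s\ge1$. After completing and extending the field, we
may also assume that $S=k[[x,y,z,w]]$, that $w$ generates a reduction of
$\m$, and that $u_j\in k$.

Suppose first that $\Theta$ has entries in $k$. Then \eqref{eq:res} is
homogeneous, with $p$ of degree $s$ and the first $4s$ entries of $q$ of
degree $s-1$. The graded ring defined by $p$ has Hilbert series
\begin{equation}\label{eq:hilb}
 \frac{1-3st^s+4st^{s+1}-st^{s+2}-t^{2s}}{(1-t)^4}.
\end{equation}
The third derivative of the numerator at $1$ is $-2s^3-4s$, so the
multiplicity is $s(s^2+2)/3$.

For arbitrary $\Theta$, let $\theta$ be a generic alternating matrix.
Let $\mathcal R$ be the localization of $S[\theta]/(p(\theta))$ at
$(\n,\theta-\Theta)$. Since $\mathcal R/(\theta-\Theta)=R$, the ideal
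$(p(\theta))$ has height at least three there. Hence $\mathcal R$ is
Cohen--Macaulay, and $w$ together with the independent entries of
$\theta-\Theta$ is a system of parameters. The prime
$\mathfrak q=\n\mathcal R$ is minimal over $w$. The associativity formula
gives
\[
 e(R)=\ell(R/wR)=e\bigl((\theta-\Theta);\mathcal R/w\mathcal R\bigr)
 \ge\ell(\mathcal R_{\mathfrak q}/w\mathcal R_{\mathfrak q})
 \ge e(\mathcal R_{\mathfrak q}).
\]
The completion of $\mathcal R_{\mathfrak q}$ is defined by a constant
matrix over $k(\theta)$, so the first case applies to it.
\end{proof}

\section{Curve singularities in four-space}

From now on, $S=k[[x,y,z,w]]$ with $k$ algebraically closed of
characteristic zero. We first describe the effect of a general choice of
$\Theta$. For odd $N\ge3$, let $\Alt_N$ be the space of alternating
matrices, and let $\Pi\subseteq\Alt_N$ be defined by the submaximal
Pfaffians. Recall that $\Pi$ is integral of codimension three. Its singular
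locus is empty or has codimension ten in $\Alt_N$.

\begin{lemma}\label{lem:generic}
Let a system be given on a smooth variety $\mathcal X$, and put
$\mathcal X^\circ=\mathcal X\setminus\Supp C$. The subscheme
$\mathcal Z\subseteq\mathcal X\times\Alt_N$ defined by $p(\theta)$ is, over
$\mathcal X^\circ$, locally isomorphic to $\mathcal X^\circ\times\Pi$.
\end{lemma}
\begin{proof}
The Lagrangians $L_\theta=\{(a,-\theta a)\}$ form a chart of the variety
of Lagrangians. Given a point $(\xi,\theta_0)$ of
$\mathcal X^\circ\times\Alt_N$, Lemma~\ref{lem:lag} provides a Lagrangian
complement of $V$ near $\xi$ which is also complementary to $L_{\theta_0}$
at $\xi$. Nearby, $L_\theta$ is the graph of an alternating map
$\theta'\colon V\to V^*$. Passing from $\theta$ to $\theta'$ is a change of
charts. Now
\[
 \coker\psi=H(\mathcal O^N)/(V+L_\theta)\cong\coker\theta'\cong(\pf\theta'),
\]
and Proposition~\ref{prop:construct}(3) gives $(p)=(\pf\theta')$.
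\end{proof}

Suppose $\mathcal X=\mathbb A^4$ and $\Supp C=\{0\}$. Let $\mathcal T$ be a
finite-dimensional space of alternating matrices of polynomials whose
values at each nonzero point fill $\Alt_N$. By Lemma~\ref{lem:generic} and
generic smoothness, a general $\Theta\in\mathcal T$ defines a smooth,
possibly empty, curve outside the origin.
Proposition~\ref{prop:construct}(2) then shows that it defines a reduced
curve singularity at the origin, with a sequence \eqref{eq:C} for the
given module $C$.

\begin{corollary}\label{cor:exist}
Let $s\ge1$. A one-dimensional almost Gorenstein quotient of $S$ with
Betti numbers $(1,\mu,\mu+s,s+1)$ exists if and only if
$\mu\ge\max\{3s,4\}$. It can be chosen reduced, and it can be chosen to be
a complete domain after a purely transcendental extension of $k$.
For $s\ge2$, these rings have embedding dimension four, and for $\mu=3s$
one can attain $e(R)=s(s^2+2)/3$.
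\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main}(a), since complete
intersections have type one. Conversely, let $N$ be the odd one of
$\mu,\mu+1$. Put $\delta_j=1$ for the last $\mu-3s$ indices and
$\delta_j=0$ for the others. Let $\mathcal T$ consist of the matrices with
$\Theta_{jl}$ homogeneous of degree $\delta_j+\delta_l$, and take all
$u_j=1$. A general $\Theta\in\mathcal T$ gives a homogeneous ideal defining
a reduced almost Gorenstein ring with $C=k^s$. Modulo $\n$, the last
$N-3s$ columns of $\Theta$ have rank $N-\mu$. Hence $\mu(I)=\mu$, and the
type is $s+1$.

The total family in $(\mathbb A^4\setminus\{0\})\times\mathcal T$ is
integral. Indeed, by Lemma~\ref{lem:generic} it is reduced and each of its
components dominates $\mathbb A^4$, while over $w\ne0$ it is a vector
bundle over $\{w\ne0\}\times\Pi$. The generic $\Theta$ therefore defines a
graded Cohen--Macaulay ring over $k(\mathcal T)$ which is integral outside
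the vertex. This ring and its completion are domains. The last sentence
follows from $I\subseteq\n^s$ and \eqref{eq:hilb}.
\end{proof}

We turn to deformations. Let $R$ be reduced, fix $\bF$ and $\alpha$ as in
Lemma~\ref{lem:cone}, and choose an orthonormal basis of $C$. By
\eqref{eq:U}, the variables act by a point $M\in\cC_s$. Let $T_1$ be the
base ring of the semiuniversal deformation of $R$, and let $T_2$ be the
completed local ring of $\cC_s$ at $M$. We use the language of
\cite{Sch68}, and write $\Def(R)$ for the deformation functor of $R$.

For an Artinian local $k$-algebra $\Lambda$, put $S_\Lambda=S\otimes_k\Lambda$.
Consider liftings of $d$ and $\alpha$ to $S_\Lambda$ satisfying
$\alpha^*=-\alpha$ and \eqref{eq:relations}. A complex of free modules
lifting a resolution is itself a resolution, of a module flat over
$\Lambda$. Such a lifting thus gives a deformation $R_\Lambda$ of $R$, and
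\eqref{eq:cone} gives a symmetric resolution $\bG_\Lambda$ of a
$\Lambda$-free module $C_\Lambda$. Let $\cF(\Lambda)$ be the set of these
liftings together with an orthonormal basis of $C_\Lambda$ lifting the
chosen one. We have two morphisms
\[
 \Def(R)\longleftarrow\cF\longrightarrow\operatorname{Hom}(T_2,-),
\]
the second of which records the action of the variables on $C_\Lambda$.

\begin{lemma}\label{lem:smooth}
Both morphisms are smooth.
\end{lemma}
\begin{proof}
Fix a small extension $\Lambda'\to\Lambda$ and an element of $\cF(\Lambda)$.

Suppose first that $R'$ is a deformation over $\Lambda'$ lifting
$R_\Lambda$. By flatness, the presentation and the resolution of
$R_\Lambda$ lift. Call the new resolution $\bF'$. Its dual resolves the
$R'$-module $K'=\Ext^3_{S_{\Lambda'}}(R',S_{\Lambda'})$. Lifting the element
$\iota(1)$ gives a map $R'\to K'$, hence a morphism
$\alpha'\colon\bF'\to\bF'^*$ whose reduction is homotopic to the given one.
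After lifting the homotopy, we may assume that the reduction equals it.
Replace $\alpha'$ by $(\alpha'-\alpha'^*)/2$. Finally, lift the basis and
multiply it by $U^{-1/2}$, which exists because $U-1$ has nilpotent
entries. This proves the first assertion.

Suppose next that the commuting symmetric matrices have been lifted to
$\Lambda'$. They define a module $C'=\Lambda'^s$ with a symmetric Koszul
resolution. Lift $\bG_\Lambda$ to a free resolution $\bG'$ of $C'$, and
transport the Koszul duality to a morphism $\bG'\to\bG'^*$. Its reduction
is homotopic to the duality of $\bG_\Lambda$, by the definition of an
orthonormal basis. Lifting the homotopy and averaging with the transpose,
we obtain a symmetric morphism that lifts this duality. It is an
isomorphism. A symmetric form lifting the hyperbolic form becomes
hyperbolic after a change of basis congruent to the identity. Thus we may
take $\bG'$ to be a symmetric resolution lifting $\bG_\Lambda$, for which
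the standard basis of $C'$ is orthonormal.

It remains to restore the zero block of $B$ in \eqref{eq:cone}. Let
$L=F_1^*\otimes\Lambda'$, let $V'=\im B'$, and put
$\Omega=\Spec S\setminus\Supp R$. On $\Omega$, the module $V'$ is a
Lagrangian. The pairing between $V'$ and $L$ has corank one at every point
of $\Omega$, because $E/(V+F_1^*)\cong I$. Locally, split off the hyperbolic
planes on which this pairing is perfect. There remains one hyperbolic
plane, with a hyperbolic basis $l,l^*$ such that $l$ spans $L$ and $l+cl^*$
spans $V'$ in this plane. Isotropy gives $c=0$. Hence $V'\cap L$ is a line
subbundle on $\Omega$, and its formation commutes with reduction to
$\Lambda$.

Over $\Lambda$, this line bundle is generated by $d_1^*(1)$. Since $I$ has
grade three,
\[
 H^0(\Omega,\mathcal O)=S,\qquad H^1(\Omega,\mathcal O)=0.
\]
The generator therefore lifts to a section $l'\in L$ with $B'^*l'=0$.
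By exactness, $l'=B'q'$ for some $q'$. Changing $q'$ by an element of
$\im D'$, we may assume that it lifts the basis vector of $F_0^*$. Use $q'$
as that basis vector. Now $B'$ and $D'$ have the shape \eqref{eq:cone}.
Their blocks define liftings of $d$ and $\alpha$, and $B'D'=0$ and
$B'^*B'=0$ give \eqref{eq:relations}. This is the required element of
$\cF(\Lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
(1) The functor $\cF$ commutes with fiber products over $k$, so
$\cF(k[\varepsilon])$ is a vector space. By Lemma~\ref{lem:smooth}, it has a
finite-dimensional subspace $\mathcal V$ mapping onto the tangent spaces
of both $T_1$ and $T_2$. Let $T$ be a power series ring over $T_1$ whose
tangent space is identified with $\mathcal V$, compatibly with the maps to
the tangent space of $T_1$. The tautological element of $\cF(T/\m_T^2)$
lies over the pullback of the semiuniversal deformation. By
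Lemma~\ref{lem:smooth}, it extends to a formal element over $T$ with the
same property. This element defines a map $T_2\to T$ which is surjective
on tangent spaces.

We claim that this map is formally smooth. Let $\Lambda'\to\Lambda$ be a
small extension, and let $\xi\colon T\to\Lambda$ be a map whose restriction
to $T_2$ has a given lifting to $\Lambda'$. By Lemma~\ref{lem:smooth}, the
induced element of $\cF(\Lambda)$ lifts, and so does the induced
deformation of $R$. By versality, $\xi$ lifts. The restriction of this
lifting to $T_2$ differs from the given one by a tangent vector, which we
can remove using a tangent vector of $T$. This proves the claim.
Thus $T$ is a power series ring over both $T_1$ and $T_2$.

Given a nilpotent quadruple $M\in\cC_s$ with $s\ge1$, apply the
construction preceding Corollary~\ref{cor:exist} to the system
$x-M_1,\ldots,w-M_4$ with $U=1$ and $\mathcal T=\Alt_N$. For the resolution
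\eqref{eq:res}, we may take $\alpha_2=P$ and let $\alpha_3$ be the last
coordinate. After cancelling this unit entry and its transpose,
\eqref{eq:cone} becomes \eqref{eq:PQ} up to an isometry of the middle
term. Hence the resulting curve gives the quadruple $M$.

(2) We may assume that $R$ is singular. Then we can take $C=k^s$ with
$s=r-1$, so $M=0$. To construct a smoothing, let
$\mathcal X=(\mathbb A^4)^s$, with the system
\[
 X=\diag(x_1,\ldots,x_s),\quad\ldots,\quad W=\diag(w_1,\ldots,w_s),\qquad U=1.
\]
By Lemma~\ref{lem:generic} and Proposition~\ref{prop:construct}(2), the
scheme $\mathcal Z\subseteq\mathcal X\times\Alt_N$ is Cohen--Macaulay of
codimension three. We show that it is regular in codimension one. By
Lemma~\ref{lem:generic} and symmetry, it suffices to consider the generic
point of $x_1=y_1=z_1=w_1=0$. There $w_2,\ldots,w_s$ are units, so all
Koszul blocks but the first can be absorbed into $\theta$. The lower right
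block of size $N-3$ is invertible. Splitting it off shows that the ideal
of $\mathcal Z$ has the form
\[
 (x_1+c_1w_1,\ y_1+c_2w_1,\ z_1+c_3w_1),
\]
which defines a regular ring.

Write $I$ as in Theorem~\ref{thm:main} with all $u_j=1$. Introduce
variables $\lambda_{ji}$ and a generic alternating matrix $\tau$, and
substitute
\[
 (x_j,y_j,z_j,w_j)=(x-\lambda_{j1},\,y-\lambda_{j2},\,z-\lambda_{j3},\,w-\lambda_{j4}),
 \qquad\theta=\Theta+\tau.
\]
The resulting quotient $\mathcal R$ of $S[[\lambda,\tau]]$ is a power series
ring in four variables over a completed local ring of $\mathcal Z$. It is
Cohen--Macaulay and regular in codimension one. As
$\mathcal R/(\lambda,\tau)=R$, it is flat over $k[[\lambda,\tau]]$.
The locus where this family is not smooth is finite over the base, since
$R$ is reduced. If a component of that locus dominated the base, its
generic point would have codimension one in $\Spec\mathcal R$. It would be
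a regular point with residue field finite over the fraction field of the
base, hence a smooth point in characteristic zero. This contradiction
shows that the family is a smoothing.
\end{proof}

\begin{corollary}\label{cor:base}
Let $R$ be a reduced almost Gorenstein curve singularity in four-space,
of type $r$.
\begin{enumerate}
\item The semiuniversal base of $R$ is smooth if and only if $r\le2$.
\item If $r=3$, then up to smooth factors it is the cone over the Segre
embedding of $\mathbb P^1\times\mathbb P^3$.
\item If $r\ge23$, then it is reducible.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $s=r-1$. The scheme $\cC_s$ is an affine space for $s\le1$, and is
defined by nonzero quadrics for $s\ge2$. This proves (1). For $s=2$, write
the traceless part of $M_i$ as
$\bigl(\begin{smallmatrix}a_i&b_i\\b_i&-a_i\end{smallmatrix}\bigr)$.
The equations become $a_ib_j=a_jb_i$, which proves (2).

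The quadruples in which $M_1$ has distinct eigenvalues form a nonempty
open subset of $\cC_s$ of dimension $\binom s2+4s$. For $s=22$, this number
is $319$. Now take four symmetric matrices with images in a common
maximal isotropic subspace of $k^{22}$, and add scalars to them. They
commute, and they form a family of dimension
$\binom{11}2+4\binom{12}2+4=323$. For $s>22$, orthogonal sums with
one-dimensional quadruples give a family of dimension $\binom s2+4s+4$.
Thus $\cC_s$ has components of different dimensions. They all pass through
the origin, since $\cC_s$ is a cone.
\end{proof}

By \cite{Mos16}, parts (1) and (2) determine the singularity of the base
for every almost Gorenstein numerical semigroup ring of embedding
dimension four.

\begin{example}
Take $s=1$, $u_1=1$, and $N=5$. Let the upper left $3\times3$ block of
$\Theta$ be zero, let $\mathbf a,\mathbf b\in S^3$ be the upper parts of its
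last two columns, and put $c=\Theta_{45}$. With $\mathbf v=(x,y,z)$, the
ideal in Theorem~\ref{thm:main} is generated by
\[
 \mathbf v\cdot\mathbf a,\qquad \mathbf v\cdot\mathbf b,\qquad
 \text{and the entries of }\ c\,\mathbf v-w\,(\mathbf a\times\mathbf b).
\]
Compare the five-generated ideals of type two studied by Brown \cite{Br87}.
For $\mathbf a=(x,-w,0)$, $\mathbf b=(0,y,-w)$, and $c=z$, we obtain
\[
 (x^2-wy,\ y^2-wz,\ xz-w^3,\ yz-w^2x,\ z^2-wxy).
\]
This is the ideal of the monomial curve $(w,x,y,z)=(t^5,t^6,t^7,t^9)$.
\end{example}

\begin{example}
Take $s=3$, $N=9$, and a general constant matrix $\Theta$. Then $I$ is
generated by nine cubics. By \eqref{eq:hilb}, the $h$-vector is
$(1,3,6,1)$, so the curve is a union of eleven lines. It is almost
Gorenstein of type four. By Theorem~\ref{thm:main}(b), every almost
Gorenstein curve in four-space of smaller multiplicity has type at most
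three.
\end{example}

The domains in Corollary~\ref{cor:exist} split into lines over the
algebraic closure of their residue field. Our construction therefore does
not decide what happens between monomial curves and arbitrary reduced
curves.

\begin{question}
Is the type of an almost Gorenstein curve singularity in $\mathbb C^4$
bounded if the singularity has only one branch?
\end{question}

\end{document}
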